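# Three classes of two level systems in KBr:CN and their phonon couplings in the relaxed crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tunneling two level systems (TLSs) of KBr:CN have been sorted by inversion symmetry into strongly and weakly interacting ones, with phonon couplings estimated on small frozen clusters. We derive these couplings for the bulk, fully relaxed, anharmonic Born–Mayer crystal. The result holds at any fixed CN concentration, in the limit where the range $\rho$ of the repulsion is small compared with the ionic spacing $a$. (a) Every excitation of finitely many impurities belongs to one of three classes, with couplings of relative order $1$, $(\rho/a)^{1/4}$ and at most $(\rho/a)^{3/4}$. A conservation law along lattice rows decides the class, and inversion symmetry does not. (b) For CN flips and for the middle class we obtain the joint distribution of bias and coupling. For flips at zero bias, the rms coupling to strain along the molecule is $a/4\rho$ times the width of the bias distribution.

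*Introduction* — Below a few Kelvin, glasses and many mixed crystals attenuate sound in nearly the same way [1]. The standard tunneling model attributes this to TLSs, and takes their coupling to strain from experiment [2]. Schechter and Stamp [3] proposed that there are two kinds of TLSs. Those whose states are related by inversion have a weak coupling $\gamma_{\rm w}$, and the others a strong coupling $\gamma_{\rm s}$. They estimated $\gamma_{\rm w}/\gamma_{\rm s}$ by the relative displacement of the ions in the disordered lattice.

Gaita-Ariño and Schechter [4] tested this picture in KBr$_{1-x}$(CN)$_x$. Their quantum chemistry calculations gave $\gamma_{\rm s}\simeq3$ eV for $90^\circ$ rotations of a CN$^-$ ion and $\gamma_{\rm w}\le0.15$ eV for $180^\circ$ flips. Comparison with the measured $0.12$–$0.2$ eV [5] pointed to the flips, as suggested earlier [6]. The clusters held at most 49 ions, the lattice was not relaxed around the TLS, and multi-impurity excitations were left open.

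Later simulations gave the interactions [7] and bias energies [8] of flips and rotations. In Ar:N$_2$, inversion symmetric pair excitations were found numerically to couple about as strongly as rotations [9]. The importance of the distribution of couplings has also been stressed recently [10]. To our knowledge that distribution has not been derived for the bulk glass, and no criterion has been given for when a collective excitation is weak.

In this Letter we supply both. We give up the ab initio energy surface for the standard ionic model, and in return keep the Coulomb forces, the anharmonicity and the relaxation of the whole crystal. There is no expansion in impurity strength or concentration. The small parameter is $\rho/a$, which makes rock salt nearly isostatic. The confinement of elastic response to rows in such lattices is known [11], as is the linear theory of length mismatch in alloys [12].

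*Calculation* — Lengths are measured in units of $a$, and energies in units of the Coulomb energy $E_C$ of two neighboring ions. The ions carry point charges $\pm1$ and are labeled by the sites $j$ of a periodic $N\times N\times N$ simple cubic lattice, $N$ even. As in Ref. [4], a longitudinal phonon is represented by a diagonal strain $e=(e_x,e_y,e_z)$, so ion $j$ sits at $(1+e)j+u_j$. The energy is

$$E=\Phi+\rho\sum_bF_b,\qquad F_b=f\exp\left[\frac{1-r_b}{\rho}+h_b\right].\tag{1}$$

Here $\Phi$ is the Ewald energy, $b$ runs over nearest neighbor bonds of length $r_b$, and $f=0.2913$ is one sixth of the Madelung constant. The length $\rho h_b$ is the excess radius of the anion along $b$. For a halide, $h_b$ is a constant. For a CN$^-$ ion with orientation $\mathbf n$, $h_b=h(c_b)$, where $h$ is a polynomial and $c_b$ is the cosine of the angle between $\mathbf n$ and the direction to the cation.

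The anions are chosen independently and are CN$^-$ with probability $x$. Each $\mathbf n$ is held along one of the six axial directions, with equal probabilities. These are the directions favored in the low temperature glass [13]. Let $m_b$ be the value of $\rho h_b$ at $u=0$. We choose $a$ so that $m_b$ has zero mean.

With $h_{\rm o}$ the odd part of $h$, the shape of the molecule enters through

$$\Delta=\rho[h(1)+h(-1)-2h(0)]>0,\qquad d=\rho h_{\rm o}(1),\qquad s=\rho h_{\rm o}'(0)-d .\tag{2}$$

Thus $\Delta$ is its length minus its width, $d$ is the offset of its charge (its dipole moment), and $s$ measures its pear shape. We assume $(d,s)\neq(0,0)$. The disorder enters through $v$, the variance of the diameter of an anion along a cube axis.

We let $\rho\to0$ at fixed $h$ and $x$, with $\rho^{-1}\le N\le\rho^{-p}$ for an arbitrary fixed $p$. An impurity therefore changes the bare force on its bonds by a factor of order one. The symbol $\tilde O$ hides powers of $\ln(1/\rho)$.

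A TLS is a reorientation of a fixed finite set of CN$^-$ ions in this random environment. Its bias $\varepsilon$ is the difference of the two relaxed energies, and its coupling is $\gamma_\alpha=\partial\varepsilon/\partial e_\alpha$ at $e=0$. For the row parallel to $\alpha$ at transverse position $\mathbf R$, let $\nu_\alpha(\mathbf R)$ be the change in the number of its CN$^-$ ions that lie along it. Let $\hat\nu_\alpha(\mathbf q_\perp)$ be the Fourier transform.

We abbreviate

$$t_\alpha=-e_\alpha/\rho,\quad f_\alpha=f\exp t_\alpha,\quad k_\alpha=f_\alpha/\rho,\quad L_\alpha=2-2\cos q_\alpha,\quad L=\textstyle\sum_\alpha L_\alpha .$$

The bond $b=(j,\alpha)$ carries the vector $g_b=\nabla_\alpha u_j=u_{j+\hat\alpha}-u_j$, and $\|\cdot\|$ is the maximum norm. All estimates below hold for complex $t$ in a small fixed ball. By Cauchy's formula, an error in $\varepsilon$ then causes at most $O(\rho^{-1})$ times that error in $\gamma_\alpha$. The calculation has five steps.

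(i) *Coulomb forces.* The harmonic part of $\Phi$ at $e=0$ is the Ewald-summed matrix [14]

$$C(\mathbf q)=\sum_{j\ne0}(-1)^{j_x+j_y+j_z}(1-\cos\mathbf q\cdot j)\,\partial\partial|j|^{-1}.$$

It is even, has cubic symmetry and vanishes at $\mathbf q=0$. It is smooth except for the bounded term $4\pi\mathbf p\mathbf p^T/\mathbf p^2$, with $\mathbf p=\mathbf q-\mathbf Q$, near $\mathbf Q=(\pi,\pi,\pi)$.

To control the anharmonic part, give each elementary cube one eighth of the charge at each of its corners [15]. Then $\Phi$ is a sum over pairs of neutral cubes. A pair at distance $R$ depends on the $g_b$ within the two cubes and along a fixed shortest path between them. Its derivative is $O(R^{-3})$ for a bond in the cubes and $O(R^{-4})$ for a bond on the path. For a given separation vector, a bond lies on $O(R)$ paths. Hence $\partial\Phi/\partial g_b$ is analytic and $O(\ln N)$ for complex $g,e$ in a fixed small ball. Cauchy's estimate gives

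$$\partial\Phi/\partial g={\rm const}+Ag+\tilde O(\|g\|^2+\rho\|g\|),\qquad\|A\|=O(\ln N),\qquad\nabla^TA\nabla=C.\tag{3}$$

The constant is the same on all parallel bonds and exerts no force.

Madelung's summation along rows [16] gives $C_0(\mathbf q_\perp)\equiv C_{zz}(q_x,q_y,0)$ as

$$C_0=\sum_{\mathbf R\ne0}c(\mathbf R)(1-\cos\mathbf q_\perp\cdot\mathbf R),\qquad c=-(-1)^{R_x+R_y}4\pi^2\sum_{l=1,3,\dots}l^2K_0(l\pi R).\tag{4}$$

The stiffness against rigid sliding of the $z$ rows is $\Lambda_z=C_0-f_xL_x-f_yL_y$, and similarly for $\Lambda_x$ and $\Lambda_y$.

Put $L_\perp=L_x+L_y$. For a shell of $n$ vectors, $0\le\sum(1-\cos\mathbf q_\perp\cdot\mathbf R)\le nR^2L_\perp/4$, and the upper bound is an equality for $R=1$. The weights $nR^2c/4$ are $1.177$, $-0.539$, $-0.145$, $0.163$ for $R^2=1,2,4,5$. The remaining weights decay exponentially and total less than $0.06$ in absolute value. So at $t=0$

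$$0.14\,L_\perp\le\Lambda_z\le1.11\,L_\perp .\tag{5}$$

(ii) *Linear response.* Define $Y_b=(g_b^\alpha-m_b)/\rho$. Suppose that $g=\tilde O(\rho^{3/4})$ and $Y=\tilde O(\rho^{1/4})$. The exponent in $F_b$ is $t_\alpha-Y_b+O(|g_b|^2/\rho+|g_b|)$. Therefore, for $\beta\ne\alpha$,

$$F_b=f_\alpha(1-Y_b)+\tilde O(\rho^{1/2}),\qquad\frac{\partial(\rho F_b)}{\partial g_b^\alpha}=-F_b+\tilde O(\rho),\qquad\frac{\partial(\rho F_b)}{\partial g_b^\beta}=-f_\alpha g_b^\beta+\tilde O(\rho).\tag{6}$$

Keeping the explicit terms of Eqs. (3) and (6), equilibrium reads $(Du^0)^\beta=\nabla_\beta^Tk_\beta m_\beta$. Here $m_\beta$ is $m$ on the bonds parallel to $\beta$, and

$$D=C+{\rm diag}\Big(k_\beta L_\beta-\sum_{\alpha\ne\beta}f_\alpha L_\alpha\Big)=D_0+B,\qquad D_0={\rm diag}(k_\beta L_\beta+\Lambda_\beta).\tag{7}$$

Let $M={\rm diag}(L+L_\beta/\rho)$. By Eq. (5), ${\rm Re}\,D_0$ is bounded below by a positive multiple of $M$. The entry $B_{\beta\beta'}$ vanishes at $q_\beta=0$, by mirror symmetry if $\beta\neq\beta'$ and by construction otherwise. Since $\partial C=O(|\mathbf q|)$ away from $\mathbf Q$, it follows that $B_{\beta\beta'}=O(\sqrt{LL_\beta})$. Thus $M^{-1/2}BM^{-1/2}=O(\rho^{1/2})$, and $M^{1/2}D^{-1}M^{1/2}$ is bounded.

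Let $\tilde\nabla u$ be the gradient with its longitudinal components $\nabla_\alpha u^\alpha$ divided by $\sqrt\rho$. Then $\tilde\nabla M^{-1/2}$ is bounded, and so is the symbol of $\Pi=\tilde\nabla D^{-1}\tilde\nabla^T$, which we set to zero at $\mathbf q=0$. We need the stronger fact that $\|\Pi\|=O(\ln^6N)$ in real space.

To see this, let $\delta_\alpha$ be the distance from $q_\alpha$ to $\{0,\pi\}$. Apply any product of distinct operators $\delta_\alpha\partial/\partial q_\alpha$. This leaves $C$ of order $L$, $L_\alpha$ of order $L_\alpha$, and $\exp(iq_\alpha)-1$ of order $\sqrt{L_\alpha}$. By the Leibniz rule it leaves $\Pi$ bounded. Now cut the discrete zone into $O(\ln^3N)$ boxes, on which each $\delta_\alpha$ is zero or varies by at most a factor of two. On each box, summation by parts writes $\Pi$ as a combination of indicator functions of sub-boxes, with total weight $O(1)$. Each indicator transforms into a product of three Dirichlet kernels, of $\ell^1$ norm $O(\ln^3N)$. This proves the bound.

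Replacing $D$ by $D_0$ gives the explicit solution

$$\bar u^\beta(\mathbf q)=\frac{k_\beta[\exp(-iq_\beta)-1]}{k_\beta L_\beta+\Lambda_\beta}\,m_\beta(\mathbf q),\qquad\rho\bar Y_\beta(\mathbf q)=-\frac{\Lambda_\beta}{k_\beta L_\beta+\Lambda_\beta}\,m_\beta(\mathbf q).\tag{8}$$

At $\mathbf q=0$ the two multipliers are $0$ and $-1$. The zone average of $L/M_{\beta\beta}$ is $O(\rho^{1/2})$. By Parseval's identity, the kernels that map $m$ to $\nabla\bar u$ and to $\rho\bar Y$ have $\ell^2$ norms $O(\rho^{-1/4})$ and $O(\rho^{1/4})$. The kernel that maps $m$ to $\tilde\nabla(u^0-\bar u)$ has norm $O(1)$, by the bound on $B$.

For independent centered variables with $|X_i|\le b_i$, Hoeffding's inequality [17] states that $P(|\sum X_i|>y)\le2\exp(-y^2/2\sum b_i^2)$. We apply it with $m=O(\rho)$ and one term per anion, at every bond and on a polynomially fine grid of $t$. With probability tending to one,

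$$\|\nabla\bar u\|=\tilde O(\rho^{3/4}),\qquad\|\bar Y\|=\tilde O(\rho^{1/4}),\qquad\|\tilde\nabla(u^0-\bar u)\|=\tilde O(\rho).\tag{9}$$

No coefficient of a kernel exceeds its norm, so these bounds survive changes of $h_b$ on a bounded number of anions. They therefore hold for both states of the TLS and for any interpolation between them.

(iii) *Full relaxation.* Put $\xi=\tilde\nabla(u-u^0)$. The exact equilibrium condition is $\xi=-\Pi\mathcal R(\xi)$. Here $\mathcal R$ is the part of $\partial E/\partial g$ omitted in (ii), with its longitudinal components multiplied by $\sqrt\rho$.

On the complex ball $\|\xi\|\le\rho^{3/4}$ the assumptions behind Eq. (6) hold, by Eq. (9). Equations (3) and (6) then show that $\Pi\mathcal R$ is analytic and $\tilde O(\rho)$ there. By Cauchy's estimate its derivative is $\tilde O(\rho^{1/4})$ on the ball of half that radius. The map is thus a contraction. It has a unique fixed point, analytic in $t$, and

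$$\tilde\nabla u=\tilde\nabla\bar u+\tilde O(\rho),\qquad F_b=f_\alpha(1-\bar Y_b)+\tilde O(\rho^{1/2}).\tag{10}$$

For real $t$, let $H$ be the Hessian at this point. The nonzero eigenvalues of $D^{-1}H-1$ are eigenvalues of $\Pi\mathcal R'$, so they are small. Hence $H$ is positive apart from translations, and we have a strict local minimum of Eq. (1). This is the relaxed state.

(iv) *Bias energies.* Interpolate $h_b$ linearly between the two states of the TLS, with a parameter $\tau\in[-1,1]$. Then $\varepsilon=\int d\tau\,dE/d\tau$. Since $u$ is an equilibrium, only the explicit dependence on $\tau$ contributes. If $\delta m_b$ is the change of $m_b$ between the states,

$$2\,dE/d\tau=\sum_bF_b\,\delta m_b+\tilde O(\rho^{7/4}).$$

By Eqs. (3) and (6), the balance of forces on an ion makes $F_b$ on consecutive bonds of a row differ by only $\tilde O(\rho^{3/4})$. We may therefore use a single force $F_\alpha(\mathbf R)$ for each row near the TLS. The sum of $\delta m_b$ over that row is $\Delta\,\nu_\alpha(\mathbf R)$, so

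$$2\,dE/d\tau=\Delta\sum_{\alpha,\mathbf R}\nu_\alpha(\mathbf R)F_\alpha(\mathbf R)+\tilde O(\rho^{7/4}).\tag{11}$$

For a flip all $\nu$ vanish, and we must go further. Take the ion at the origin, along $z$. Then $dE/d\tau=\rho\sum_bF_bh_{\rm o}(c_b)$, summed over its six bonds, with $c_b$ measured from $+z$. Its own force balance is $\sum_bF_bc_b+\partial\Phi/\partial u_0^z=O(\rho)$. Subtracting $d$ times this relation gives

$$\frac{dE}{d\tau}=\sum_bF_b\,[\rho h_{\rm o}(c_b)-dc_b]-d\,\frac{\partial\Phi}{\partial u_0^z}+O(\rho^2).\tag{12}$$

The bracket vanishes at $c_b=0,\pm1$, that is, for all six undistorted bonds. In the steric term, a flip thus senses the bending of the rows through the ion, and not their stretching.

The two axial bonds have $1-|c_b|=\tilde O(\rho^{3/2})$ and are negligible. An equatorial bond to the site $j$ contributes $sf_\alpha(u_j^z-u_0^z)+\tilde O(\rho^2)$. By Eqs. (3) and (10), $\partial\Phi/\partial u^z=(C\bar u)^z+\tilde O(\rho)$. Finally, $(C\bar u)^z-C_0\bar u^z=(B\bar u)^z$ is obtained from $m$ by a bounded symbol, so it is $\tilde O(\rho)$ by Hoeffding's inequality. Altogether

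$$\frac{dE}{d\tau}=-\Big(\big[s(f_xL_x+f_yL_y)+dC_0\big]\bar u^z\Big)_{j=0}+\tilde O(\rho^2).\tag{13}$$

(v) *Statistics.* Consider a flip, or a TLS with all $\hat\nu_\alpha(0)=0$ and some $\nu\neq0$. By Eqs. (8), (10), (11) and (13), its bias is $\sum_bK_bm_b$ up to an error $\tilde O(\rho^2)$ or $\tilde O(\rho^{3/2})$, respectively. Define

$$\mu_\beta=\sqrt{\Lambda_\beta/k_\beta},\qquad w_\beta=\begin{cases}[s(f_xL_x+f_yL_y)+dC_0]\,\delta_{\beta z}&\text{for the flip},\\ \tfrac12\Delta\,|\hat\nu_\beta|\sqrt{k_\beta\Lambda_\beta}&\text{otherwise.}\end{cases}\tag{14}$$

The symbol of $K$ on the $\beta$ bonds is concentrated at $q_\beta\sim\rho^{1/2}$. There it is, up to a phase independent of $t$, $2w_\beta q_\beta/(q_\beta^2+\mu_\beta^2)$ for the flip and $2w_\beta\mu_\beta/(q_\beta^2+\mu_\beta^2)$ otherwise.

The $\ell^2$ norm of $K$ is of order $\rho^{3/4}$ or $\rho^{5/4}$. Its largest coefficient is at most the zone average of the absolute value of the symbol, which is $\tilde O(\rho)$ or $O(\rho^{3/2})$. Hence the ions of the TLS itself, and with them the dependence on $\tau$, contribute negligibly. For the same reason the sum over the other anions satisfies Lindeberg's condition and is asymptotically Gaussian.

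Differencing $K$ along a row multiplies its symbol by $\exp(iq_\beta)-1$, which makes the norm relatively small. The two bonds of an anion in a row therefore carry the same coefficient, and only its diameter matters. Anions occupy half of the sites, so the covariance is $(v/2)\sum_bK_b(t)K_b(t')$.

Cross terms between different directions occur only in the second case. The symbols are then $O[\rho/(1+L_\beta/\rho)]$ with different $\beta$. Their overlap on the anion sublattice is $O(\rho^3)$, against a squared norm of order $\rho^{5/2}$, and can be dropped.

After rescaling $q_\beta=\rho^{1/2}y$, the normalized summands are $O[1/(1+y^2)]$, and the sums converge to integrals. We use

$$\int\frac{dq}{2\pi}\frac{q^2}{(q^2+\mu^2)(q^2+\mu'^2)}=\int\frac{dq}{2\pi}\frac{\mu\mu'}{(q^2+\mu^2)(q^2+\mu'^2)}=\frac1{2(\mu+\mu')}.$$

In both cases we arrive at

$$\overline{\varepsilon(t)\varepsilon(t')}\simeq v\sum_\beta\left\langle\frac{w_\beta(t)\,w_\beta(t')}{\mu_\beta(t)+\mu_\beta(t')}\right\rangle,\tag{15}$$

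where the overline is the disorder average and $\langle\cdot\rangle$ is the average over $\mathbf q_\perp$. The convergence is locally uniform in complex $t,t'$, so the same conclusions hold for the derivatives in $t$.

*Results* — Equations (9)–(11) give, for every TLS and with probability tending to one,

$$\gamma_\alpha=-\gamma_{\rm s}\hat\nu_\alpha(0)+\tilde O(\rho^{1/4}),\qquad\gamma_{\rm s}=f\Delta/\rho .\tag{16}$$

If all $\nu$ vanish, Eq. (11) improves this to $\gamma_\alpha=\tilde O(\rho^{3/4})$. For flips and for the remaining TLSs with $\hat\nu_\alpha(0)=0$, the vector $(\varepsilon,\gamma_x,\gamma_y,\gamma_z)$ is asymptotically a centered Gaussian determined by Eq. (15). This yields the classification in Table I.

| Class | Number of aligned CN$^-$ ions | Example | $\gamma/\gamma_{\rm s}$ |
|---|---|---|---|
| I | changes in total for some axis | $90^\circ$ rotation | integer $\hat\nu_\alpha(0)$, up to sign |
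| II | conserved for each axis, but not in each row | two ions exchange axes | order $\rho^{1/4}$ |
| III | conserved in each row | $180^\circ$ flip | $\tilde O(\rho^{3/4})$; order $\rho^{3/4}$ for a flip |

*Table I. The three classes of TLSs.*

Let a dot denote a derivative in any direction of $t$ at $t=0$, let $\lambda=\dot\mu/\mu$, and let $W$ be the rms bias. Differentiating Eq. (15), with the sum over $\beta$ implied,

$$W^2=\frac v2\Big\langle\frac{w^2}\mu\Big\rangle,\qquad\overline{\varepsilon\dot\varepsilon}=\frac v2\Big\langle\frac{w(\dot w-w\lambda/2)}\mu\Big\rangle,\qquad\overline{\dot\varepsilon^2}=\frac v2\Big\langle\frac{(\dot w-w\lambda/2)^2+w^2\lambda^2/4}\mu\Big\rangle.\tag{17}$$

Low temperature experiments select TLSs with $\varepsilon\approx0$. In the limiting Gaussian law, the variance of $\dot\varepsilon$ at zero bias is $\overline{\dot\varepsilon^2}-(\overline{\varepsilon\dot\varepsilon})^2/W^2$. By the Cauchy–Schwarz inequality it is at least $(v/8)\langle w^2\lambda^2/\mu\rangle$, with equality when $\dot w-w\lambda/2$ is proportional to $w$.

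For a flip and a strain along the molecule, $\dot w=0$ and $\lambda=-1/2$, so equality holds. Restoring units, the rms coupling at zero bias is

$$\gamma_\parallel=\frac a{4\rho}\,W .\tag{18}$$

The concentration, the molecular shape and all lattice sums have dropped out. Since $\dot w=0$, this coupling comes entirely from the relaxation of the surrounding lattice, which was frozen in Ref. [4].

For hydrostatic strain, $\lambda=-\frac12(1+fL_\perp/\Lambda)$, and Eq. (5) gives $|\lambda|>0.63$. Every flip and every class II excitation therefore obeys, at zero bias,

$$(\gamma_x+\gamma_y+\gamma_z)_{\rm rms}\ge0.31\,\frac a\rho\,W.\tag{19}$$

In particular, restricting to zero bias does not lower the order of these couplings.

Inversion symmetry is not sufficient for class III. Take CN$^-$ ions at $(0,0,0)$ and $(1,0,1)$, with the states $(\hat z,\hat x)$ and $(-\hat x,-\hat z)$. These are related by inversion through the midpoint. Yet $|\hat\nu_z|^2=L_x$ and $|\hat\nu_x|^2=L_z$, so the pair is in class II. Its coupling exceeds that of a flip by a factor of order $(a/\rho)^{1/2}$.

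Nor is inversion symmetry necessary. Place four ions on the corners of a rectangle in the $xy$ plane, with axes $x,y,x,y$, and change these to $y,x,y,x$. Every row count is conserved, although no inversion relates the two states.

Four is the smallest such number. An ion that changes its axis alters the count in two perpendicular rows, and needs a partner in each. The two partners share no row, so each needs a further one. Among excitations in which at most three ions change axis, class III thus consists of flips and their combinations alone. This settles, within the model, the multi-impurity question left open in Ref. [4].

The zone averages can be evaluated by hand. At $\mathbf q_\perp=(\frac\pi4,\frac\pi4)$, $(\frac\pi4,\frac{3\pi}4)$, $(\frac{3\pi}4,\frac{3\pi}4)$, Eq. (4) gives $C_0=0.82,\ 3.07,\ 7.47$. The midpoint rule, with weights $\frac14,\frac12,\frac14$, then gives for flips

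$$\frac{\gamma_\parallel}{\gamma_{\rm s}}\simeq0.45\,\frac{\sqrt v}\Delta\Big(\frac a\rho\Big)^{1/4}\frac{\sqrt{9.6\,d^2+6.0\,ds+0.96\,s^2}}a .\tag{20}$$

For the pair above it gives $W^2\simeq0.87\,v\Delta^2(f/\rho)^{3/2}$. A $3\times3$ grid changes these coefficients by less than one percent.

In KBr:CN, $v/\Delta^2=\frac29x+x(1-x)(\eta/\gamma_{\rm s})^2$. Here $\eta$ is $f/\rho$ times the mean difference in diameter between CN$^-$ and Br$^-$, and corresponds to the volume coupling of Ref. [4]. With $\eta/\gamma_{\rm s}\approx0.2$ from that work, the couplings of flips and of class II grow by a factor $1.4$ between $x=0.25$ and $x=0.5$. The measured factor is $1.5$–$1.7$ [5].

For illustration we take $a=3.30$ Å and $\rho=0.336$ Å [18], so that $E_C=4.36$ eV. The customary CN$^-$ semi-axes of $2.15$ and $1.78$ Å give $\Delta=0.74$ Å. Equation (16) then yields $\gamma_{\rm s}=2.8$ eV, close to the ab initio value. With a nominal dipole of $0.3$ D ($d\approx0.06$ Å), $s=0$ and $x=0.25$, Eq. (20) yields $\gamma_\parallel\approx0.03$ eV, within the range found in Ref. [4]. For the pair, $W\approx0.1$ eV, and the right side of Eq. (19) is $0.3$ eV.

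The measured couplings lie between the last two values. Their magnitude alone therefore does not exclude pair exchanges, and Eq. (18) offers a more specific test. The flip bias width has been put at about 9 K in simulations with diagonal orientations [8], and at 300–400 K in earlier analyses of experiments, as reviewed there. For axial ions these widths imply $\gamma_\parallel\approx0.002$ eV and $0.06$–$0.08$ eV, respectively.

These numbers indicate orders of magnitude only. Our relative error bounds are $\tilde O[(\rho/a)^{1/4}]$, which is not small at $\rho/a\approx0.1$. The model also omits librations, ionic polarizability, the electric quadrupole of CN$^-$ and correlations between orientations. We have not treated shear strains or tunneling amplitudes.

*Summary* — We have derived the strain couplings of single and multi-impurity TLSs in the relaxed Born–Mayer model of KBr:CN, for steep repulsion and any fixed concentration. The separation between rotations and flips found numerically in Ref. [4] follows, with a ratio of order $(\rho/a)^{3/4}$ and an explicit prefactor. A third class lies between them and contains the inversion symmetric pair exchanges. The weakest class is singled out by conservation of the number of aligned impurities in every lattice row. For flips, the coupling along the molecule is fixed by the width of the bias distribution through Eq. (18), which can be checked in experiments and in large relaxed simulations.
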